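# Factorization and Continuity of Stable Subspaces for Parabolic-Hyperbolic Boundary Value Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Métivier and Zumbrun that the stable subspaces of a parabolic-hyperbolic system extend continuously, in polar coordinates, to zero frequency. No symmetrizer or normal form is used. We factor a scalar function, substitute a matrix for a parameter in the factors, and obtain a convergent basis of the stable subspace from Cauchy integrals over fixed contours.

## 1 Introduction

The stability analysis of multidimensional viscous boundary layers and shock profiles leads to families of constant coefficient problems

$$(1.1)\qquad \partial_xU=\mathcal G(p,\zeta)U+F\quad\text{for }x>0,\qquad \Gamma(p,\zeta)U_{|x=0}=0 .$$

Here $p$ is a parameter and $\zeta=(\tau,\eta,\gamma)$, with $\gamma\ge0$, collects the tangential Fourier-Laplace frequencies. For $\zeta\neq0$, well posedness is decided by the Evans function $\det(\mathbb E_-,\ker\Gamma)$, where $\mathbb E_-(p,\zeta)$ is the stable subspace of $\mathcal G(p,\zeta)$. As $\zeta\to0$, half of the eigenvalues of $\mathcal G$ tend to zero and the spectral gap closes. To study this limit one writes $\zeta=\rho\check\zeta$. Our purpose is to give a simple proof of the following result.

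**Theorem 1.1 (Métivier-Zumbrun [MZ2]).** *If Assumption 3.1 below holds, the map $(p,\check\zeta,\rho)\mapsto\mathbb E_-(p,\rho\check\zeta)$ extends continuously to $\rho=0$, for all $\check\zeta\ne0$ with $\check\gamma\ge0$.*

As a consequence, uniform stability at low frequencies can be checked at $\rho=0$. Earlier versions, with extra hypotheses, are in [ZS], [Z], [Rou]. The conclusion can fail when the hyperbolic characteristics have variable multiplicity [GMWZ].

The hard case is a glancing point of a multiple characteristic. There, stable and unstable modes coalesce in several Jordan blocks, and the viscosity couples the blocks. The proof in [MZ2] uses the block structure theorem of [Mé1], Ralston's lemma [Ral], the viscous normal form of [MZ1], and a family of Kreiss symmetrizers [Kr] corrected for the viscous terms. The later treatments known to us, such as [Mé2] and [GMWZ], are also built on symmetrizers.

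The proof below needs none of these ingredients. Near a neutral mode, the symbol of the system, as a function of the normal frequency $\mu$, has a holomorphic right multiple of the form

$$(1.2)\qquad f(\mu)\,\mathrm{Id}+\rho\,b(\mu),$$

where $f$ is scalar and the spectrum of the matrix $b$ lies in the right half plane. Replace $b(\mu)$ by a number $w$ in that half plane. The unstable zeros of $f(\mu)+\rho w$ are the roots of a monic polynomial $q(\mu,w)$. This polynomial is holomorphic in $w$, and it has a limit because all its roots tend to the same point. *Now put the matrix $b(\mu)$ back in place of $w$.* The resulting matrix cancels the unstable poles of the inverse symbol, and it has a scalar limit. Integration over a fixed circle then gives convergent families of stable vectors, and a dimension count shows that there are enough of them.

Several of the ideas are borrowed. Splitting a scalar symbol according to the location of its roots, and writing decaying solutions as contour integrals, are classical for mixed problems; see [Sa]. Deducing matrix factorizations from scalar ones is the principle of commutative Wiener-Hopf factorization [Kh], [Da], although here the values of $b$ need not commute with one another. The continuation of a multiple characteristic to complex normal frequencies and the count (5.5) come from [Mé1], and a reduction of the type (1.2) underlies the normal form of [MZ1]. What we add is the substitution $w=b(\mu)$, as a replacement for the normal forms and symmetrizers. The argument does not produce symmetrizers, which [MZ1] also needs for variable coefficient estimates.

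We begin with the scalar factorization. Throughout, we use only elementary complex analysis and the holomorphic functional calculus for matrices.

## 2 Factorization

Let $\Omega\subset\mathbb C$ be an open disc and $\mathcal C\subset\Omega$ a circle enclosing the spectrum of a matrix $b$. For $h$ holomorphic on $\Omega$, one sets

$$(2.1)\qquad h(b)=\frac1{2\pi i}\oint_{\mathcal C}h(w)(w-b)^{-1}\,dw .$$

The map $h\mapsto h(b)$ is an algebra homomorphism which sends $1$ to $\mathrm{Id}$ and $w$ to $b$ ([Ka], Chapter I, §5). If $h(\mu,w)$ and $b(\mu)$ are holomorphic and $\mathcal C$ encloses the spectrum of every $b(\mu)$, then (2.1) shows that $h(\mu,b(\mu))$ is holomorphic in $\mu$.

For an open disc $D$ we write $D_\pm=D\cap\{\pm\operatorname{Re}\mu>0\}$. In the next lemma, $D$ is centered at a point $a\in i\mathbb R$, $\Sigma$ is a convex subset of a Euclidean space, and $\underline\sigma\in\overline\Sigma$. We consider scalar functions $g_\sigma(\mu,w)$, for $\sigma\in\Sigma\cup\{\underline\sigma\}$, which are holomorphic on a fixed neighborhood of $\overline D\times\overline\Omega$ and jointly continuous in $(\sigma,\mu,w)$.

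**Lemma 2.1.** *Suppose that*

*i) $g_{\underline\sigma}$ is independent of $w$, and its only zero in $\overline D$ is $a$, of order $\nu$;*

*ii) $g_\sigma(\mu,w)\ne0$ for $\sigma\in\Sigma$, $\mu\in\overline D\cap i\mathbb R$ and $w\in\Omega$.*

*Then there are integers $\nu_\pm\ge0$ with $\nu_++\nu_-=\nu$ and, for $\sigma\in\Sigma$ near $\underline\sigma$, holomorphic functions $q^\pm_\sigma$ on $\mathbb C\times\Omega$ and $r^\pm_\sigma$ on $D_\pm\times\Omega$, such that*

$$(2.2)\qquad q^\pm_\sigma=g_\sigma\, r^\pm_\sigma\quad\text{on }D_\pm\times\Omega,$$

$$(2.3)\qquad q^\pm_\sigma(\mu,w)\to(\mu-a)^{\nu_\pm}\quad\text{uniformly on }\overline D\times\Omega\text{ as }\sigma\to\underline\sigma .$$

*Proof.* We have $g_\sigma\to g_{\underline\sigma}$ uniformly on $\overline D\times\overline\Omega$. Intersect $\Sigma$ with a small ball centered at $\underline\sigma$. By Rouché's theorem, $g_\sigma(\cdot,w)$ has $\nu$ zeros in $D$ and none on $\partial D$, and these zeros tend to $a$ as $\sigma\to\underline\sigma$, uniformly in $w$. By ii), there is no zero on $\partial D_\pm$.

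Let $q_\sigma^\pm(\cdot,w)$ be the monic polynomial whose roots are the zeros in $D_\pm$, counted with multiplicity. The power sums of these roots are

$$\frac1{2\pi i}\oint_{\partial D_\pm}\mu^j\,\frac{\partial_\mu g_\sigma(\mu,w)}{g_\sigma(\mu,w)}\,d\mu,\qquad j\ge0,$$

so they are continuous in $(\sigma,w)$ and holomorphic in $w$. Since $\Sigma\times\Omega$ is connected, the case $j=0$ shows that the degree is a constant $\nu_\pm$. By Newton's identities, the coefficients are holomorphic in $w$. The convergence of the roots gives (2.3).

For fixed $w$, the quotient $r^\pm_\sigma=q^\pm_\sigma/g_\sigma$ has only removable singularities in $D_\pm$. It therefore equals its Cauchy integral over $\partial D_\pm$, which is holomorphic in $(\mu,w)$. $\square$

## 3 The main result

We study the $N\times N$ system

$$(3.1)\qquad \partial_t+\sum_{j=1}^dA_j(p)\partial_j-\sum_{j,k=1}^dB_{j,k}(p)\partial_j\partial_k ,$$

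where $\partial_d=\partial_x$ is the normal derivative and $p$ ranges over an open set $\mathcal O\subset\mathbb R^M$. For $\theta\in\mathbb C^d$, put

$$A(p,\theta)=\sum_j\theta_jA_j(p),\qquad B(p,\theta)=\sum_{j,k}\theta_j\theta_kB_{j,k}(p).$$

The hypotheses are exactly those of [MZ2].

**Assumption 3.1.**

(H0) *The matrices $A_j$ and $B_{j,k}$ are real and of class $C^\infty$ on $\mathcal O$.*

(H1) *On $\mathcal O\times(\mathbb R^d\setminus\{0\})$, the matrix $A(p,\theta)$ has real semi-simple eigenvalues of constant multiplicities.*

(H2) *For some $c>0$ and all $(p,\theta)\in\mathcal O\times\mathbb R^d$, the spectrum of $iA(p,\theta)+B(p,\theta)$ lies in $\{\operatorname{Re}z\ge c|\theta|^2\}$.*

(H3) *The matrix $A_d$ is invertible on $\mathcal O$.*

Taking $\theta=(0,\xi)$ with $\xi\to\infty$ in (H2), we see that the spectrum of $B_{d,d}$ lies in $\{\operatorname{Re}z\ge c\}$. In (3.1), replace $\partial_t$ by $i\tau+\gamma$, and $\partial_j$ by $i\eta_j$ for $j<d$. The equation for $U=(u,\partial_xu)\in\mathbb C^{2N}$ is then $\partial_xU=\mathcal G(p,\zeta)U$, where

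$$(3.2)\qquad \mathcal G=\begin{pmatrix}0&\mathrm{Id}\\ \mathcal M&\mathcal A\end{pmatrix},\qquad
\begin{aligned}
\mathcal A&=B_{d,d}^{-1}\Big(A_d-\sum_{j<d}i\eta_j(B_{j,d}+B_{d,j})\Big),\\
\mathcal M&=B_{d,d}^{-1}\big(i\tau+\gamma+iA(p,\eta,0)+B(p,\eta,0)\big).
\end{aligned}$$

We write $\sigma=(p,\check\zeta,\rho)$, with $\check\zeta=(\check\tau,\check\eta,\check\gamma)\in\mathbb R^{d+1}$, and call $\sigma$ *admissible* if $p\in\mathcal O$, $\check\zeta\ne0$, $\check\gamma\ge0$ and $\rho>0$. The rescaled symbol of (3.1) is

$$(3.3)\qquad L_\sigma(\mu)=(i\check\tau+\check\gamma)\mathrm{Id}+A(p,i\check\eta,\mu)-\rho B(p,i\check\eta,\mu).$$

By (3.2), for all $\mu\in\mathbb C$ and $u\in\mathbb C^N$,

$$(3.4)\qquad \big(\mathcal G(p,\rho\check\zeta)-\rho\mu\big)\begin{pmatrix}u\\ \rho\mu u\end{pmatrix}=\begin{pmatrix}0\\ \rho B_{d,d}^{-1}L_\sigma(\mu)u\end{pmatrix}.$$

For $\rho>0$ and $\xi\in\mathbb R$, (H2) applied at $\theta=\rho(\check\eta,\xi)$ gives

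$$(3.5)\qquad \operatorname{spec}L_\sigma(i\xi)\subset\big\{\operatorname{Re}z\ge\check\gamma+c\rho(|\check\eta|^2+\xi^2)\big\}.$$

Let $\mathbb E_\pm(p,\zeta)$ be the sum of the generalized eigenspaces of $\mathcal G(p,\zeta)$ for the eigenvalues in $\{\pm\operatorname{Re}z>0\}$. At $\zeta=0$ we denote these spaces by $\mathbb F_\pm(p)$. The following facts are standard; we include their proof.

**Lemma 3.2.** *i) For $\zeta\ne0$ with $\gamma\ge0$, the matrix $\mathcal G(p,\zeta)$ has no eigenvalue on $i\mathbb R$. The spaces $\mathbb E_\pm(p,\zeta)$ are continuous on this set and have dimension $N$.*

*ii) One has $\mathbb C^{2N}=(\mathbb C^N\times\{0\})\oplus\mathbb F_-(p)\oplus\mathbb F_+(p)$.*

*Proof.* i) Let $\sigma$ be admissible. By (3.2) and (3.4), $\rho\mu$ is an eigenvalue of $\mathcal G(p,\rho\check\zeta)$ exactly when $\det L_\sigma(\mu)=0$. By (3.5), $L_\sigma(i\xi)$ is invertible when $(\check\gamma,\check\eta,\xi)\ne0$. In the remaining case it equals $i\check\tau\,\mathrm{Id}$, with $\check\tau\ne0$. So there is no imaginary eigenvalue. The spaces $\mathbb E_\pm$ are therefore continuous and, by connectedness, their dimensions do not depend on $\zeta$.

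For $\zeta=(0,0,\gamma)$, the eigenvalues of $\mathcal G$ are the numbers $\sqrt\gamma\,m$ such that $\det(\mathrm{Id}+\gamma^{-1/2}mA_d-m^2B_{d,d})=0$. As $\gamma\to\infty$, this polynomial in $m$ tends to an even polynomial of degree $2N$ with no imaginary root. Hence both dimensions are $N$.

ii) The matrix $\mathcal G(p,0)$ vanishes on $\mathbb C^N\times\{0\}$, and its other $N$ eigenvalues are those of $B_{d,d}^{-1}A_d$. If one of these were $i\xi$ with $\xi$ real, then $\xi\ne0$ by (H3), and $i\xi A_d+\xi^2B_{d,d}$ would be singular, contrary to (H2). $\square$

For admissible $\sigma$, set $\check{\mathbb E}_\pm(\sigma)=\mathbb E_\pm(p,\rho\check\zeta)$. Here is the precise form of Theorem 1.1.

**Theorem 3.3.** *If Assumption 3.1 holds, the maps $\check{\mathbb E}_\pm$, with values in the Grassmannian of $N$-planes of $\mathbb C^{2N}$, extend continuously to*

$$\{(p,\check\zeta,\rho):\ p\in\mathcal O,\ \ \check\zeta\in\mathbb R^{d+1}\setminus\{0\},\ \ \check\gamma\ge0,\ \ \rho\ge0\}.$$

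Treating the two signs together spares us from computing how many modes of a glancing group are stable.

## 4 Strategy of the proof

Fix $\underline\sigma=(\underline p,\underline{\check\zeta},0)$ with $\underline p\in\mathcal O$, $\underline{\check\zeta}\ne0$ and $\underline{\check\gamma}\ge0$. The admissible points in a small ball centered at $\underline\sigma$ form a convex set $\Sigma$, and limits $\sigma\to\underline\sigma$ are taken in $\Sigma$. By (H3), there is a matrix $H$ such that

$$(4.1)\qquad L_{\underline\sigma}(\mu)=A_d(\underline p)(\mu-H).$$

For each eigenvalue $a$ of $H$, let $V_a\subset\mathbb C^N$ be its generalized eigenspace. The main step is to cancel the poles of $L_\sigma^{-1}$ near $a$, on either side of the imaginary axis, by a matrix which has a scalar limit.

**Theorem 4.1.** *Let $a$ be an eigenvalue of $H$. There are a disc $D$ centered at $a$, whose closure contains no other eigenvalue of $H$, scalar polynomials $\chi_a^\pm$ and, for $\sigma\in\Sigma$ near $\underline\sigma$, $N\times N$ matrices $Q_\sigma^\pm(\mu)$ holomorphic near $\overline D$, such that*

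$$(4.2)\qquad L_\sigma^{-1}Q^\pm_\sigma\ \text{ has no pole in }D_\pm,$$

$$(4.3)\qquad Q_\sigma^\pm\to\chi_a^\pm\,\mathrm{Id}\quad\text{uniformly on }\overline D\text{ as }\sigma\to\underline\sigma,$$

$$(4.4)\qquad \dim\chi_a^+(H)V_a+\dim\chi_a^-(H)V_a\ge\dim V_a .$$

*Proof of Theorem 3.3 assuming Theorem 4.1.* We show that $\check{\mathbb E}_\pm(\sigma)$ converges to

$$(4.5)\qquad \underline{\mathbb E}_\pm:=\Big(\Big(\bigoplus_a\chi_a^\mp(H)V_a\Big)\times\{0\}\Big)\oplus\mathbb F_\pm(\underline p).$$

**a)** We claim that every vector of $\underline{\mathbb E}_\pm$ is the limit, as $\sigma\to\underline\sigma$, of a family $U_\sigma\in\check{\mathbb E}_\pm(\sigma)$. The two signs are handled in the same way, so we consider $\underline{\mathbb E}_-$. By linearity we may treat each summand of (4.5) separately. Write $\mathcal G=\mathcal G(p,\rho\check\zeta)$.

For a vector of $\mathbb F_-(\underline p)$, fix a contour in the open left half plane around the stable eigenvalues of $\mathcal G(\underline p,0)$. Applying the corresponding spectral projector of $\mathcal G$ to the vector gives the required family.

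For $v\in V_a$, set

$$(4.6)\qquad u_\sigma(\mu)=L_\sigma(\mu)^{-1}Q^+_\sigma(\mu)A_d(\underline p)v,\qquad
U_\sigma=\frac1{2\pi i}\oint_{\partial D}\begin{pmatrix}u_\sigma(\mu)\\ \rho\mu\,u_\sigma(\mu)\end{pmatrix}d\mu .$$

On $\partial D$ the matrix $L_{\underline\sigma}$ is invertible, so $U_\sigma$ is defined for $\sigma$ near $\underline\sigma$. By (4.1) and (4.3), $u_\sigma(\mu)\to\chi_a^+(\mu)(\mu-H)^{-1}v$ uniformly on $\partial D$. Hence

$$U_\sigma\to\big(\chi_a^+(H)v,\,0\big).$$

It remains to check that $U_\sigma\in\check{\mathbb E}_-(\sigma)$. Let $W(\mu)$ be the integrand in (4.6), and let $\mathcal P_+$ be the projector onto $\check{\mathbb E}_+(\sigma)$ along $\check{\mathbb E}_-(\sigma)$. By (3.4), $W(\mu)=(\mathcal G-\rho\mu)^{-1}h(\mu)$ with $h$ holomorphic near $\overline D$. Since $\mathcal P_+(\mathcal G-\rho\mu)^{-1}$ has poles only in $\{\operatorname{Re}\mu>0\}$, any pole of $\mathcal P_+W$ in $D$ lies in $D_+$. But $W$ has no pole there, by (4.2). Cauchy's theorem gives $\mathcal P_+U_\sigma=0$, which proves the claim.

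**b)** Apply a) to a basis of $\underline{\mathbb E}_\pm$. The approximating vectors are independent for $\sigma$ near $\underline\sigma$, so $\dim\underline{\mathbb E}_\pm\le N$. On the other hand, (4.4) and Lemma 3.2 ii) give

$$\dim\underline{\mathbb E}_++\dim\underline{\mathbb E}_-\ge\sum_a\dim V_a+N=2N .$$

Both dimensions thus equal $N$, and the approximating vectors form a basis of $\check{\mathbb E}_\pm(\sigma)$. Therefore $\check{\mathbb E}_\pm(\sigma)\to\underline{\mathbb E}_\pm$.

**c)** Define $\check{\mathbb E}_\pm$ at every point with $\rho=0$ as this limit. Given $\varepsilon>0$, there is an open ball centered at $\underline\sigma$ in which $\operatorname{dist}(\check{\mathbb E}_\pm(\sigma),\underline{\mathbb E}_\pm)\le\varepsilon$ for all admissible $\sigma$. Letting $\rho\to0$ with $(p,\check\zeta)$ fixed gives the same inequality at the points of the ball with $\rho=0$ and $\check\gamma\ge0$. So the extension is continuous. $\square$

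## 5 Proof of Theorem 4.1

**a)** If $\operatorname{Re}a<0$, take a small disc $D$ in the left half plane, with $\chi_a^+=1$, $\chi_a^-=0$ and $Q_\sigma^\pm=\chi_a^\pm\mathrm{Id}$. If $\operatorname{Re}a>0$, exchange the signs.

From now on $a=i\underline\xi$ is imaginary. With $\underline\theta=(\underline{\check\eta},\underline\xi)$, the matrix

$$L_{\underline\sigma}(a)=(i\underline{\check\tau}+\underline{\check\gamma})\mathrm{Id}+iA(\underline p,\underline\theta)$$

is singular. Since $\underline{\check\zeta}\neq0$, this forces $\underline\theta\ne0$. By (H1), $0$ is then a semi-simple eigenvalue of $L_{\underline\sigma}(a)$. By (4.1), its multiplicity is

$$(5.1)\qquad \alpha=\dim\ker(H-a).$$

**b)** We derive the form (1.2). Choose $\delta>0$ such that $0$ is the only eigenvalue of $L_{\underline\sigma}(a)$ in $\{|z|\le\delta\}$. In this step, $\mu$ ranges over a small disc centered at $a$, and $\sigma$ over a small ball centered at $\underline\sigma$, with no sign condition on $\rho$ or $\check\gamma$. Writing $L=L_\sigma(\mu)$, set

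$$\Pi=\frac1{2\pi i}\oint_{|z|=\delta}(z-L)^{-1}dz,\qquad S=-\frac1{2\pi i}\oint_{|z|=\delta}(z-L)^{-1}\frac{dz}z .$$

These matrices are smooth in $(\sigma,\mu)$ and holomorphic in $\mu$. The first is a spectral projector of $L$, of rank $\alpha$. The identity $L(z-L)^{-1}=z(z-L)^{-1}-\mathrm{Id}$ gives $LS=\mathrm{Id}-\Pi$.

Let $f=f_\sigma(\mu)$ be the value of $\alpha^{-1}\operatorname{tr}(L\Pi)$ at $\rho=0$; thus $f$ does not depend on $\rho$. When $\rho=0$ and $\mu=i\xi$ is imaginary, $L=(i\check\tau+\check\gamma)\mathrm{Id}+iA(p,\check\eta,\xi)$. By (H1), its $\alpha$ eigenvalues in $\{|z|<\delta\}$ coincide, are semi-simple, and have real part $\check\gamma$. Consequently

$$(5.2)\qquad \operatorname{Re}f_\sigma(\mu)=\check\gamma\quad\text{for }\mu\in i\mathbb R,$$

and $(L-f)\Pi=0$ for $\rho=0$ and imaginary $\mu$. By analytic continuation, $(L-f)\Pi=0$ for $\rho=0$ and all $\mu$ in the disc. Taylor's formula in $\rho$ now shows that

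$$(5.3)\qquad b=b_\sigma(\mu):=\rho^{-1}(L-f)\Pi+(\mathrm{Id}-\Pi)$$

is smooth in $(\sigma,\mu)$ and holomorphic in $\mu$, including at $\rho=0$. With $T=\Pi+(f+\rho)S$, we obtain

$$(5.4)\qquad LT=L\Pi+(f+\rho)(\mathrm{Id}-\Pi)=f\,\mathrm{Id}+\rho\,b .$$

**c)** Next we choose the discs $\Omega$ and $D$. For $\mu=a$ and $\sigma=(\underline p,\underline{\check\zeta},\rho)$ with $\rho>0$, we have $f=0$. By (5.3), each eigenvalue of $b$ is then either $1$ or an eigenvalue of $\rho^{-1}L$. By (3.5), its real part is at least $\min(1,c|\underline\theta|^2)>0$. This bound persists at $\rho=0$. Hence there are an open disc $\Omega\subset\{\operatorname{Re}w>0\}$ and a circle $\mathcal C\subset\Omega$ which encloses the spectrum of $b_{\underline\sigma}(a)$.

At $\sigma=\underline\sigma$, the matrix $L$ acts as the scalar $f$ on the range of $\Pi$, and it is invertible on $\ker\Pi$. By (4.1), $\det(\mu-H)$ is therefore the product of $f_{\underline\sigma}(\mu)^\alpha$ and a nonvanishing holomorphic function. Thus $a$ is a zero of $f_{\underline\sigma}$ of finite order $\nu$, and

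$$(5.5)\qquad \dim V_a=\alpha\nu .$$

Fix a disc $D$ centered at $a$, so small that step b) applies near $\overline D$ and that $\overline D$ contains no other eigenvalue of $H$, hence no other zero of $f_{\underline\sigma}$. After shrinking $D$ and $\Sigma$, the circle $\mathcal C$ encloses the spectrum of $b_\sigma(\mu)$ for all $\sigma\in\Sigma$ and $\mu$ near $\overline D$, and $(w-b_\sigma(\mu))^{-1}$ is uniformly bounded for $w\in\mathcal C$.

**d)** We apply Lemma 2.1 to

$$g_\sigma(\mu,w)=f_\sigma(\mu)+\rho w .$$

Hypothesis i) holds by step c). Hypothesis ii) holds because, by (5.2), $\operatorname{Re}g_\sigma=\check\gamma+\rho\operatorname{Re}w>0$ for imaginary $\mu$. Using (2.1), define

$$(5.6)\qquad Q_\sigma^\pm(\mu)=q_\sigma^\pm\big(\mu,b_\sigma(\mu)\big),\qquad \chi_a^\pm(\mu)=(\mu-a)^{\nu_\pm}.$$

The matrices $Q^\pm_\sigma$ are holomorphic near $\overline D$. For $\mu\in D_\pm$, (2.2) and (5.4) give

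$$Q^\pm_\sigma=(f\,\mathrm{Id}+\rho b)\,r^\pm_\sigma(\mu,b)=L\,T\,r^\pm_\sigma(\mu,b).$$

Since $T\,r_\sigma^\pm(\mu,b)$ is holomorphic on $D_\pm$, this proves (4.2). Next,

$$Q_\sigma^\pm(\mu)-\chi_a^\pm(\mu)\mathrm{Id}=\frac1{2\pi i}\oint_{\mathcal C}\big(q^\pm_\sigma(\mu,w)-(\mu-a)^{\nu_\pm}\big)\big(w-b_\sigma(\mu)\big)^{-1}dw$$

tends to zero uniformly on $\overline D$, by (2.3). This is (4.3).

Finally, the nullity of a product is at most the sum of the nullities of its factors, so (5.1) gives $\dim\ker(H-a)^m\le m\alpha$. With (5.5), we get

$$(5.7)\qquad \dim\,(H-a)^{\nu_\pm}V_a\ge\alpha\nu-\alpha\nu_\pm .$$

Adding the two inequalities and using $\nu_++\nu_-=\nu$ gives (4.4). This proves Theorem 4.1, and hence Theorem 3.3. $\square$

**Remark 5.1.** The proof also gives a rate. Every zero $\mu\in D$ of $g_\sigma(\cdot,w)$ satisfies $|\mu-a|^\nu\le C|f_{\underline\sigma}(\mu)|\le C'|\sigma-\underline\sigma|$, and apart from $q^\pm_\sigma$, everything in (4.6) and (5.6) is smooth in $\sigma$. Hence

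$$\operatorname{dist}\big(\check{\mathbb E}_\pm(\sigma),\check{\mathbb E}_\pm(\underline\sigma)\big)=O\big(|\sigma-\underline\sigma|^{1/\bar\nu}\big),$$

where $\bar\nu$ is the largest of the orders $\nu$ attached to the imaginary eigenvalues of $H$, and $\bar\nu=1$ if there are none.
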